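# Moser–Tardos Algorithm: A Constant Gap beyond Shearer's Bound, and a Limit

Claude

*Autonomous unpublished manuscript*

## Abstract

The Moser–Tardos algorithm makes the Lovász Local Lemma (LLL) constructive in the variable setting, and Kolipaka and Szegedy showed that it is efficient throughout Shearer's bound. He, Li and Sun proved that on every non-chordal dependency graph it is efficient at some probability vector with $L_1$-gap at least $2^{-20}K^{-3}$ from Shearer's bound. Here $K$ is the length of a shortest chordless cycle.

In this paper we raise this gap to the absolute constant $2^{-18}$. We also enlarge their efficient region, obtain the correct order of the gap on cycles, and improve their gaps on three lattices by thirteen or more orders of magnitude. The main tool is a stronger convergence criterion, proved with a logarithmic potential.

In the opposite direction, we disprove the conjecture that the algorithm, under arbitrary selection rules, is efficient wherever the variable LLL guarantees a solution. It can take exponential time on bounded-degree graphs even when that guarantee holds with an arbitrarily large constant slack.

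## 1 Introduction

Let $\mathcal A=\{A_1,\dots,A_m\}$ be bad events with probabilities $\mathbf p=(p_1,\dots,p_m)$ and dependency graph $G$. The Lovász Local Lemma [EL75] gives conditions on $(G,\mathbf p)$ under which all of them can be avoided. The optimal condition is expressed through the polynomials
$$q(H,\mathbf p)=\sum_{I\text{ independent in }H}(-1)^{|I|}\prod_{i\in I}p_i .$$
*Shearer's bound* is the set $\mathcal I_a(G)$ of nonnegative vectors $\mathbf p$ with $q(H,\mathbf p)>0$ for every induced subgraph $H$ of $G$.

**Theorem 1.1** ([She85]; see also [SS05]). *Every event system with dependency graph $G$ and probabilities $\mathbf p$ is avoided with positive probability if and only if $\mathbf p\in\mathcal I_a(G)$.*

**The variable setting.** From now on each $A_i$ is determined by a subset $\mathrm{vbl}(i)$ of a finite family of independent variables, and non-adjacent events share no variable. We then write $\mathcal A\sim(G,\mathbf p)$. Let $\mathcal I_v(G)$ be the set of $\mathbf p$ for which every such system is avoided with positive probability. It is larger than $\mathcal I_a(G)$ exactly when $G$ is not chordal, that is, when $G$ has an induced (*chordless*) cycle of length at least four [HLL+17].

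**The Moser–Tardos algorithm.** The Moser–Tardos (MT) algorithm [MT10] first samples all variables. While some event holds, it selects one such $A_i$ and resamples $\mathrm{vbl}(i)$. The selection rule is arbitrary: it may be randomized and may depend on the whole past. Let $T$ be the number of resampling steps.

Kolipaka and Szegedy [KS11] proved that $\mathbb E[T]\le m/\varepsilon$ if $(1+\varepsilon)\mathbf p\in\mathcal I_a(G)$. He, Li and Sun [HLS21] went further, and measured their progress as follows.

**Definition 1.2.** For $\mathbf p\notin\mathcal I_a(G)$, let
$$d(\mathbf p,G)=\sup\{\|\mathbf p-\mathbf r\|_1:\ 0\le\mathbf r\le\mathbf p,\ \mathbf r\notin\mathcal I_a(G)\}.$$
For $\mathbf p\in\mathcal I_a(G)$, let $d(\mathbf p,G)=-1$.

For a chordless cycle $C$, put
$$p_C=\min_{j\in C}p_j,\qquad \xi_C=\max\Big\{\frac{2}{|C|}\sum_{j\in C}\sqrt{p_j}-1,\ 0\Big\}\in[0,1].$$
The main theorem of [HLS21] states that the algorithm is efficient if
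$$d(\mathbf p,G)<\frac1{545}\sum_{C\in\mathcal C}|C|\,p_C^4\,\xi_C^2 \tag{1}$$
for some family $\mathcal C$ of vertex-disjoint chordless cycles. It also states that (1) admits a vector with $d(\mathbf p,G)\ge2^{-20}K^{-3}$, where $K$ is the length of a shortest chordless cycle. To our knowledge this is the best previous guarantee in terms of $(G,\mathbf p)$ alone. It leaves two questions.

***Problem 1:*** *Must the gap vanish as the chordless cycles become long?*

***Problem 2:*** *Is the MT algorithm efficient in all of $\mathcal I_v(G)$?*

A positive answer to Problem 2 is the conjecture, attributed in [HLS21] to Szegedy [Sze13], that motivates their work.

### 1.1 Results and contributions

Both answers are negative. Efficiency is meaningful only with bounds that are uniform over graphs, so we state all running times explicitly. Implied constants are absolute.

#### 1.1.1 A constant gap beyond Shearer's bound

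**Theorem 1.3.** *The following bounds hold for every selection rule and every $\mathcal A\sim(G,\mathbf p)$.*

*(a) Let $0<\varepsilon\le1$, and let $\mathcal C$ be a family of vertex-disjoint chordless cycles of $G$. If*
$$d((1+\varepsilon)\mathbf p,G)<\frac1{146}\sum_{C\in\mathcal C}|C|\,p_C^{5/2}\,\xi_C ,$$
*then $\mathbb E[T]\le\frac{3m}{\varepsilon}\ln\frac4\varepsilon$.*

*(b) If $G$ has a chordless cycle of length $K$, there is a positive vector $\mathbf p$ with*
$$d(\mathbf p,G)\ge2^{-18}\qquad\text{and}\qquad \mathbb E[T]=O(mK^3\log K).$$

*(c) Let $\rho(\theta)=1/(4\cos^2\theta)$. If $G$ is the cycle of length $K\ge4$ and every $p_i$ is at most $\rho\big(1.0001\cdot\frac{\pi}{2K}\big)$, then $\mathbb E[T]=O(K^3\log K)$.*

Part (a) improves the constant and both exponents in (1). The exponent of $\xi_C$ is now optimal (Remark 5.1). The time bound is a logarithmic factor larger than the $m/\varepsilon$ that [HLS21] obtain in their smaller region.

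Part (b) answers Problem 1. For part (c), the symmetric thresholds of $\mathcal I_a$ and $\mathcal I_v$ on the cycle are $\rho(\frac\pi{2K})$ and $\rho(\frac\pi{K+2})$ respectively, the latter by [HLL+17]. They differ by $\Theta(K^{-2})$. So the algorithm covers a constant fraction of this interval, whereas (1) covers only a part of length $O(K^{-4})$.

#### 1.1.2 A stronger criterion for intersecting events

Fix $\tau\in(0,1]$. For each $i$, choose a set $J_i$ of neighbors of $i$ with $\sum_{j\in J_i}p_j\le2$. With $\max\emptyset=0$, define
$$\sigma_i=\max_{j\in J_i}\Pr\big(A_j\mid \mathrm{vbl}(i)\big),\qquad \kappa_i=\mathbb E\big[\mathbf 1_{A_i}\min\{\sigma_i,\tau\}^2\big],\qquad p_i^-=\frac{p_i}{1+\kappa_i/(2+10\tau)}. \tag{2}$$

**Theorem 1.4.** *If $0<\varepsilon\le1$ and $(1+\varepsilon)\mathbf p^-\in\mathcal I_a(G)$, then $\mathbb E[T]\le\frac{3m}\varepsilon\ln\frac4\varepsilon$ for every selection rule.*

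The intersection LLL of [HLS21] subtracts $\Pr(A_i\cap A_j)^2/17$ from $p_i$ along the edges $ij$ of a matching. Taking $\tau=1$ and $J_i=\{j\}$ in (2), Cauchy–Schwarz gives $p_i^-\le p_i-\Pr(A_i\cap A_j)^2/13$, and no matching is needed. More importantly, our gain is *linear* in the probability of $A_i\cap\{\sigma_i\ge\tau\}$.

#### 1.1.3 Application to lattices

For a lattice, let $p_a$ be the supremum of the $p$ such that $(p,\dots,p)$ is in Shearer's bound of every finite induced subgraph. Table 1 lists the numerical values of $p_a$ quoted in [HLS21]. We use them only through the lower bounds $p_0$.

**Theorem 1.5.** *Consider a lattice in Table 1, and assume $p_a\ge p_0$. On every finite induced subgraph, every system whose probabilities are at most $p_a+\Delta$ has $\mathbb E[T]=O(m)$.*

*Table 1. Lower bounds on the gaps.*

| Lattice | $p_a$ | $p_0$ | gap in [HLS21] | our gap $\Delta$ |
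|---|---|---|---|---|
| Square | 0.1193 | 0.119 | $1.858\times10^{-22}$ | $10^{-8}$ |
| Hexagonal | 0.1547 | 0.154 | $2.597\times10^{-25}$ | $10^{-9}$ |
| Simple cubic | 0.0744 | 0.074 | $7.445\times10^{-23}$ | $10^{-9}$ |

#### 1.1.4 The algorithm does not reach the variable LLL

Let $G_{n,L}$ consist of $L$ layers, each an independent set of $n$ vertices, with consecutive layers joined completely. Number its $m=nL$ vertices layer by layer.

**Theorem 1.6.** *For every $M\ge2$ there is an $n$ such that the following hold for all $L\ge3$.*

*(a) $(M/n,\dots,M/n)\in\mathcal I_v(G_{n,L})$.*

*(b) There is a system on $G_{n,L}$ with all probabilities $2/n$ for which the rule "select the true event of least index" gives $\mathbb E[T]\ge2^{L-1}=2^{m/n-1}$.*

This answers Problem 2 under the convention of [HLS21], which allows arbitrary selection rules. We do not decide whether a specially designed rule, or another algorithm, is efficient throughout $\mathcal I_v(G)$.

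### 1.2 Technique overview

**Theorem 1.4.** Let $\Phi(x)$ be the expected number of witness DAGs that can be executed from the assignment $x$. We follow $\ln\Phi$ along the run. By Jensen's inequality, we may weight freshly drawn values by any function of geometric mean one at no cost. Our weights discount the values on which $A_i$ holds and a neighbor is likely to hold too, since $\Phi$ counts two continuations there while the algorithm takes only one. A second term spreads this saving evenly over all assignments. The weighted counts then obey Shearer's recursion at $\mathbf p^-$.

**Theorems 1.3 and 1.5.** We assign each value of the variables shared along an edge to at most one endpoint. Up to controlled errors, each event then lies in a box. As in [HLS21], the AM–GM inequality shows that large boxes cannot all fit. We use it with edge weights, which lets us concentrate the whole gain on one vertex of a long cycle.

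**Theorem 1.6.** Resampling a parity event re-randomizes all its neighbors, so violations spread. A solution can nevertheless be built by resampling *conditionally* on the neighbors staying false.

### 1.3 Related works

The closest work is [HLS21]. We take from it the plan of combining a criterion for intersecting events with a lower bound on the intersection. Harris [Har16] passes Shearer's bound using further information on how events are built from variables.

Witness DAGs come from [KS11, HH17], and we encode them by the partially commutative words of Cartier and Foata [CF69]. Attaching a product of commuting operators to a witness DAG follows Harris, Iliopoulos and Kolmogorov [HIK20]. Inserting mean-zero terms before applying Jensen's inequality is known in statistical physics as Morita's method [Mor64]. Section 6 replaces the probability transfer along paths of [HLSZ19, HLS21] by a transfer along walks.

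The slow process in Theorem 1.6 is a form of the discrete Bak–Sneppen process, whose link with resampling appears in [CCSS17, BBGS19]. Gao, He and Jiang [GHJ26] recently proved superpolynomial and exponential lower bounds for the MT algorithm on satisfiable 3-CNF formulas, including parity formulas. There, satisfiability comes from the form of the formulas. Problem 2 requires *every* system with the given $(G,\mathbf p)$ to be satisfiable, which is the content of Theorem 1.6(a).

### 1.4 Organization of the paper

Section 2 fixes notation, and Section 3 proves Theorem 1.4. Section 4 bounds the intersection from below. Sections 5, 6 and 7 prove Theorems 1.3, 1.5 and 1.6. The lattice arithmetic is in the appendix.

## 2 Preliminaries

Let $N[i]$ be the closed neighborhood of $i$. Let $\mathbb E_i$ denote averaging over $\mathrm{vbl}(i)$ with the other variables fixed.

An event can be enlarged to any greater probability by means of a new private variable. A run on the original system is then an initial part of a run on the enlarged one. So a time bound valid for all systems and rules at $\mathbf p$ is also valid below $\mathbf p$.

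### 2.1 Shearer's polynomials

Splitting independent sets according to whether they contain $i$ gives
$$q(H,\mathbf p)=q(H-i,\mathbf p)-p_i\,q(H-N[i],\mathbf p). \tag{3}$$
The set $\mathcal I_a(G)$ is open in the nonnegative orthant.

**Fact 2.1.** *Let $\mathbf p\in\mathcal I_a(G)$ and $0\le\mathbf r\le\mathbf p$. If $H'\subseteq H$ are induced subgraphs, then $q(H',\mathbf r)\ge q(H,\mathbf p)$. In particular $\mathbf r\in\mathcal I_a(G)$. Also $q(G,s\mathbf p)\ge(1-s)^m$ for $s\in[0,1]$.*

*Proof.* By (3), deleting vertices does not decrease $q(\cdot,\mathbf p)$. Moreover $q(H',\mathbf r)$ is the mean of $q(H'',\mathbf p)$, where $H''$ keeps each vertex $i$ of $H'$ independently with probability $r_i/p_i$. For the last claim, keep only the term in which $H''$ is empty. ∎

**Fact 2.2.** *Suppose $\mathbf p$ is in Shearer's bound of every proper induced subgraph of $G$, and $0\le\mathbf r\le\mathbf p$. Then*
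$$q(G,\mathbf r)\ge q(G,\mathbf p)+\sum_i(p_i-r_i)\,q(G-N[i],\mathbf p).$$
*If the right side is positive, then $\mathbf r\in\mathcal I_a(G)$.*

*Proof.* By (3), $-\partial_iq(G,\cdot)=q(G-N[i],\cdot)$. Integrate along the segment from $\mathbf p$ to $\mathbf r$ and use Fact 2.1. ∎

### 2.2 Witness DAGs

A *wdag* is a finite word over $[m]$, up to swapping consecutive letters that are non-adjacent in $G$. The empty word is included. Let $\mathrm{src}(D)$ be the set of letters with which $D$ can begin. This set is independent in $G$. A letter $i$ belongs to it exactly when $D=iD'$ for some $D'$, which is then unique, and
$$\mathrm{src}(iD')=\{i\}\cup\big(\mathrm{src}(D')\setminus N[i]\big). \tag{4}$$

## 3 Proof of Theorem 1.4

We construct the weights, bound the weighted number of wdags, and then analyze the potential. Throughout, $\lambda=1+\varepsilon/2$.

### 3.1 Weights on fresh samples

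Put $\mu=1/(1+5\tau)$ and $u=\mu\tau<1$. Let
$$h_i=\mu\min\{\sigma_i,\tau\}\mathbf 1_{A_i}\in[0,u].$$
Write $h_i=\sum_{j\in J_i}h_{ij}$, where $h_{ij}$ is the restriction of $h_i$ to the assignments on which $j$ is the least index attaining the maximum in $\sigma_i$. Define
$$k_i=(1-u)\sum_{j\in J_i}\mathbb E_j[h_{ij}\mathbf 1_{A_j}],\qquad v_i=1-h_i+k_i,\qquad \Gamma_i=e^{\mathbb E\ln v_i},\qquad w_i=\frac{\lambda v_i}{\Gamma_i}.$$
The functions $h_{ij},k_i,v_i,w_i$ are bounded and depend only on $\mathrm{vbl}(i)$. By construction $\mathbb E\ln w_i=\ln\lambda$.

**Lemma 3.1.** *We have $w_i\ge1-u$ and $\Gamma_i+\mathbb Eh_i\ge1+\kappa_i/(2+10\tau)$.*

*Proof.* Conditioning on $\mathrm{vbl}(i)$ gives $\mathbb Ek_i=(1-u)\mathbb E[h_i\sigma_i]$. Hence
$$(1-u)\mu\kappa_i\le\mathbb Ek_i\le\mathbb Eh_i .$$
Thus $\Gamma_i\le\mathbb Ev_i\le1$, and so $w_i\ge v_i\ge1-u$.

Since $\sum_{j\in J_i}p_j\le2$, we have $0\le k_i\le2u(1-u)$. Therefore
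$$\mathbb E(v_i-1)^2\le\mathbb Eh_i^2+\mathbb Ek_i^2\le\mu^2\kappa_i+2u(1-u)\mathbb Ek_i .$$
For $v\ge1-u$ we have $v-1-\ln v=\int_1^v\frac{t-1}t\,dt\le\frac{(v-1)^2}{2(1-u)}$. Together with $\Gamma_i\ge1+\mathbb E\ln v_i$, this gives
$$\Gamma_i+\mathbb Eh_i\ge1+(1-u)\mathbb Ek_i-\frac{\mu^2\kappa_i}{2(1-u)}\ge1+\mu\kappa_i\Big[(1-u)^2-\frac{\mu}{2(1-u)}\Big].$$
Here $1-u=\frac{1+4\tau}{1+5\tau}$. The bracket is at least $\frac12$, because
$$2(1+4\tau)^3-(1+5\tau)^2(2+4\tau)=6\tau^2+28\tau^3\ge0.\qquad∎$$

### 3.2 Counting weighted wdags

For a nonnegative function $\phi$ of the assignment, define
$$R_i\phi=\mathbf 1_{A_i}\,\mathbb E_i[w_i\phi].$$
If $i$ and $j$ are non-adjacent, then $R_i$ and $R_j$ commute. So $\phi_D=R_{i_1}\cdots R_{i_t}1$ is well defined for a wdag $D=i_1\cdots i_t$. For $S\subseteq[m]$, let
$$\Phi^n_S=\sum_{D:\ |D|\le n,\ \mathrm{src}(D)\subseteq S}\phi_D .$$

**Lemma 3.2.** *If $S\supseteq N[i]$, then $\mathbb E[R_i\Phi_S^n]\le\lambda p_i^-\,\mathbb E\Phi_S^{n+1}$.*

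*Proof.* Write $\Psi=\Phi_S^n$ and $\Psi^+=\Phi_S^{n+1}$, and let $j\in J_i$. If $\mathrm{src}(D)\subseteq S$, then by (4) both $iD$ and $jD$ have their sources in $S$. No wdag begins with both $i$ and $j$. Hence, by Lemma 3.1,
$$\Psi^+\ge R_i\Psi+R_j\Psi\ge\mathbf 1_{A_i}\mathbb E_i[w_i\Psi]+(1-u)\mathbf 1_{A_j}\mathbb E_j\Psi .$$
Multiply by $h_{ij}$, take expectations, and sum over $j$. The function $h_{ij}$ vanishes outside $A_i$ and is independent of $\mathbb E_i[w_i\Psi]$, and $\mathbb E_j$ is self-adjoint. So
$$\mathbb E[h_i\Psi^+]\ge\mathbb Eh_i\cdot\mathbb E[w_i\Psi]+\mathbb E[k_i\Psi].$$
Adding $\mathbb E[(1-h_i)\Psi^+]\ge\mathbb E[(1-h_i)\Psi]$ yields
$$\mathbb E\Psi^+\ge\mathbb Eh_i\cdot\mathbb E[w_i\Psi]+\mathbb E[v_i\Psi]\ge\frac{\mathbb Eh_i+\Gamma_i}\lambda\,\mathbb E[w_i\Psi].$$
Since $\mathbb E[R_i\Psi]=p_i\mathbb E[w_i\Psi]$, Lemma 3.1 finishes the proof. ∎

**Lemma 3.3.** *The sum $\Phi=\sum_D\phi_D$ over all wdags satisfies $\mathbb E\Phi\le1/q(G,\lambda\mathbf p^-)$.*

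*Proof.* Fix $n$ and put $Z_S=\mathbb E\Phi_S^{n+1}$. These numbers are finite, and $Z_\emptyset=1$. For $i\in S$, (4) gives
$$\Phi_S^{n+1}=\Phi_{S\setminus\{i\}}^{n+1}+R_i\Phi^n_{S\cup N[i]}.$$
By Lemma 3.2,
$$Z_S\le Z_{S\setminus\{i\}}+\lambda p_i^-Z_{S\cup N[i]}. \tag{5}$$
By (3), the positive numbers $Z_S^*=q(G-S,\lambda\mathbf p^-)/q(G,\lambda\mathbf p^-)$ satisfy (5) with equality.

Let $B=\max_SZ_S/Z_S^*$, and take an inclusion-minimal maximizer $S$. If $S$ contained some $i$, then $Z_{S\setminus\{i\}}<BZ^*_{S\setminus\{i\}}$, and (5) would give $Z_S<BZ_S^*$. So $S=\emptyset$ and $B=1$. Thus $Z_{[m]}\le1/q(G,\lambda\mathbf p^-)$. Let $n\to\infty$. ∎

### 3.3 Completing the proof

The empty wdag gives $\Phi\ge1$, and the wdags beginning with $i$ give $\Phi\ge R_i\Phi$. So for $x\in A_i$, Jensen's inequality yields
$$\ln\Phi(x)\ge\ln\mathbb E_i[w_i\Phi](x)\ge\ln\lambda+\mathbb E_i[\ln\Phi](x).$$
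Let $X_t$ be the assignment after $t$ steps, kept constant after termination. Whichever true event is selected, we obtain
$$\mathbb E\ln\Phi(X_t)\ge\Pr(T>t)\ln\lambda+\mathbb E\ln\Phi(X_{t+1}).$$
Sum over $t$. Then apply Lemma 3.3, and Fact 2.1 with $s=\lambda/(1+\varepsilon)\le1-\varepsilon/4$:
$$\mathbb E[T]\ln\lambda\le\mathbb E\ln\Phi(X_0)\le\ln\frac1{q(G,\lambda\mathbf p^-)}\le m\ln\frac4\varepsilon .$$
Since $\ln\lambda\ge\varepsilon/3$, Theorem 1.4 follows. ∎

## 4 A weighted lower bound on the intersection

Call a subgraph $F$ of $G$ *admissible* if, for each of its vertices $i$, the set of $F$-neighbors of $i$ is nonempty and independent in $G$. Chordless cycles are admissible. Let $d_i$ be the degree of $i$ in $F$. Given positive weights $y_e$ on the edges of $F$, define
$$a_i=d_i\Big(p_i\prod_{e\ni i}y_e\Big)^{1/d_i}. \tag{6}$$

**Theorem 4.1.** *Let $F$ be admissible, and let each $J_i$ contain the $F$-neighbors of $i$. Suppose $0<t\le p_iy_e/(2a_i)$ whenever $i$ is an endpoint of an edge $e$ of $F$. Then $\beta_i=\Pr(A_i\cap\{\sigma_i\ge t\})$ satisfies*
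$$\sum_{i\in V(F)}\frac{a_i}{p_i}\beta_i\ \ge\ \sum_{i\in V(F)}a_i-\sum_{e\in E(F)}y_e .$$

*Proof.* For $e=ij$, let $Y_e$ be the tuple of variables in $\mathrm{vbl}(i)\cap\mathrm{vbl}(j)$. Then $\Pr(A_j\mid\mathrm{vbl}(i))=\Pr(A_j\mid Y_e)$. By admissibility, the tuples $Y_e$ with $e\ni i$ are disjoint, hence independent.

Partition the range of $Y_e$ into sets $S_{ie},S_{je},O_e$ such that:

- $\Pr(A_i\mid Y_e)\ge t$ on $S_{ie}$;
- $\Pr(A_j\mid Y_e)\ge t$ on $S_{je}$;
- both conditional probabilities are below $t$ on $O_e$.

Let $x_{ie},x_{je},o_e$ be the probabilities of these sets. If $A_i$ holds and $\sigma_i<t$, then either $Y_e\in S_{ie}$ for all $e\ni i$, or $Y_e\in O_e$ for some $e\ni i$. Hence
$$p_i\le\prod_{e\ni i}x_{ie}+t\sum_{e\ni i}o_e+\beta_i .$$
Put $b=p_i^{-1}\prod_{e\ni i}x_{ie}$. Since $1-b^{1/d_i}\le\max\{1-b,0\}$, we get
$$a_i\le a_ib^{1/d_i}+\frac{a_i}{p_i}\Big(t\sum_{e\ni i}o_e+\beta_i\Big).$$
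By AM–GM, $a_ib^{1/d_i}=d_i(\prod_{e\ni i}x_{ie}y_e)^{1/d_i}\le\sum_{e\ni i}x_{ie}y_e$. With the assumption on $t$, this gives
$$a_i\le\sum_{e\ni i}y_e\Big(x_{ie}+\frac{o_e}2\Big)+\frac{a_i}{p_i}\beta_i .$$
Sum over $i$ and use $x_{ie}+x_{je}+o_e=1$. ∎

If $t\le\tau$, then $t^2\beta_i\le\kappa_i\le\tau^2$. So (2) gives
$$p_i-p_i^-\ \ge\ \frac{t^2\,p_i\,\beta_i}{2+10\tau+\tau^2}. \tag{7}$$

## 5 The Moser–Tardos algorithm is a constant beyond Shearer's bound

In this section $J_i$ consists of the two cycle neighbors of $i$ when $i$ lies on one of the chosen cycles. Otherwise it is empty.

### 5.1 The efficient region

*Proof of Theorem 1.3(a).* Take $\tau=1/4$. Apply Theorem 4.1 to $C\in\mathcal C$ with $y\equiv1$ and $t=\sqrt{p_C}/4$. Then $a_i=2\sqrt{p_i}$, and
$$\sum_{i\in C}\frac{2\beta_i}{\sqrt{p_i}}\ge|C|\xi_C .$$
By (7),
$$\sum_{i\in C}(p_i-p_i^-)\ge\frac{p_C}{73}\sum_{i\in C}p_i\beta_i\ge\frac{p_C^{5/2}}{73}\sum_{i\in C}\frac{\beta_i}{\sqrt{p_i}}\ge\frac{|C|\,p_C^{5/2}\xi_C}{146}.$$
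Summing over the cycles gives $\|(1+\varepsilon)(\mathbf p-\mathbf p^-)\|_1>d((1+\varepsilon)\mathbf p,G)$. Hence $(1+\varepsilon)\mathbf p^-\in\mathcal I_a(G)$, and Theorem 1.4 applies. ∎

**Remark 5.1.** The factor $\xi_C$ cannot be replaced by $\xi_C^\alpha$ with $\alpha<1$, whatever the positive constant in front. Orient the edges of a 4-cycle uniformly at random. Take the four events "vertex $i$ is a sink", of probability $1/4$, and the event "there is no sink", of probability $1/8$. They cover the whole space, and their dependency graph is a wheel.

Enlarge the first four events to probability $1/4+\eta$, with $\eta$ small. Then $\xi_C=\Theta(\eta)$ and $q(G,\mathbf p)=-3\eta+2\eta^2$. Fact 2.2 gives $d((1+\eta)\mathbf p,G)=O(\eta)$. Yet the algorithm never stops.

### 5.2 A gap independent of the cycle length

Write $c=2\cos\theta$. When all probabilities equal $\rho(\theta)=c^{-2}$, recursion (3) shows that the path on $n$ vertices has polynomial
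$$\pi_n(\theta)=\frac{\sin((n+2)\theta)}{c^{n+1}\sin\theta},\qquad \pi_{-1}=\pi_0=1. \tag{8}$$
The cycle of length $K$ has polynomial $\pi_{K-1}-c^{-2}\pi_{K-3}=2c^{-K}\cos(K\theta)$.

*Proof of Theorem 1.3(b).* Label the cycle $C$ by $0,\dots,K-1$. Let $\theta=\pi/(K+2)$, so that $3\le c^2<4$. Put
$$r_0=\frac{\pi_{K-1}(\theta)}{\pi_{K-3}(\theta)}=\frac1{c^2(c^2-1)}\ge\frac1{12},\qquad p_0=r_0+2^{-18},\qquad p_1=\dots=p_{K-1}=c^{-2}.$$
The vertices outside $C$ get a small probability $\zeta>0$, fixed at the end. Lowering $p_0$ to $r_0$ makes $q(C,\cdot)$ vanish. Hence $d(\mathbf p,G)\ge2^{-18}$.

*Step 1: the forced intersection.* Let $z_k=\sin((k+\frac12)\theta)$. Then
$$z_{K+1-k}=z_k,\qquad z_{k-1}+z_{k+1}=cz_k,\qquad z_1=(c+1)z_0 .$$
For $1\le k\le K$, give the edge $\{k-1,k\bmod K\}$ the weight $z_k^2$. Then $a_0=2\sqrt{p_0}\,z_1^2$, and $a_i=2z_iz_{i+1}/c$ for $i\ne0$. The recurrence gives $\sum_{k=1}^Kz_k^2=\sum_{i\ne0}a_i+2z_0z_1/c$. Therefore
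$$\sum_ia_i-\sum_ey_e=2z_1^2\Big(\sqrt{p_0}-\frac1{c(c+1)}\Big)\ge2z_1^2\sqrt{r_0}\Big(1-\sqrt{\tfrac{c-1}{c+1}}\Big)\ge0.24\,z_1^2 .$$

The function $\sin x/x$ decreases on $(0,\pi)$. With the symmetry of $z$, this shows that $z_k/z_{k+1}$ and $z_{k+1}/z_k$ are at least $3/5$ for $1\le k<K$. So $p_iy_e/(2a_i)$ is at least $3/40$ for $i\ne0$, and it equals $\sqrt{p_0}/4>0.07$ for $i=0$. Take $t=\tau=0.07$. Theorem 4.1 and (7) give
$$\sum_{i\in C}\frac{a_i}{p_iz_1^2}\beta_i\ge0.24,\qquad p_i-p_i^-\ge\frac{p_i\beta_i}{553}. \tag{9}$$

*Step 2: a weighted sum of the gains.* Define
$$s_0=1,\qquad s_i=0.49\,\frac{\sin(i\theta)\sin((i+2)\theta)}{\sin\theta\,\sin3\theta}\quad(1\le i<K).$$
For $1\le i<K$ we have $\sin((i+1)\theta)\ge\sin2\theta\ge\sqrt3\sin\theta$. Hence
$$\sin(i\theta)\sin((i+2)\theta)=\sin^2((i+1)\theta)-\sin^2\theta\ge\tfrac23\sin^2((i+1)\theta)\ge\tfrac23z_iz_{i+1}.$$
Also $\sin\theta\le z_1$ and $\sin3\theta\le2z_1$. So $s_i\ge0.16\,z_iz_{i+1}/z_1^2$. Since $a_i/p_i=2cz_iz_{i+1}$ and $2c^3\le16$,
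$$p_is_i\ge0.01\,\frac{a_i}{p_iz_1^2}.$$
This also holds for $i=0$, because $p_0^{3/2}/2>0.01$. By (9),
$$\sum_{i\in C}s_i(p_i-p_i^-)\ge\frac{0.0024}{553}>1.1\cdot2^{-18}. \tag{10}$$

*Step 3: returning to Shearer's bound.* Let $\varepsilon=\varepsilon_0K^{-3}$ for a small absolute constant $\varepsilon_0>0$. Let $\mathbf P$ be the restriction of $(1+\varepsilon)\mathbf p$ to $C$. Write $(1+\varepsilon)c^{-2}=\rho(\theta')$, so that $\theta'-\theta=O(K\varepsilon)$.

We have $\sin(k\theta)\ge\sin\theta=\Omega(1/K)$ for $1\le k\le K+1$. So (8) gives
$$\pi_n(\theta')=(1+O(\varepsilon_0))\,\pi_n(\theta)>0\qquad(-1\le n\le K-1).$$
All entries of $\mathbf P$ are at most $\rho(\theta')$. Hence $\mathbf P$ is in Shearer's bound of every proper induced subgraph of $C$. Moreover,
$$q(C,\mathbf P)=\pi_{K-1}(\theta')-P_0\pi_{K-3}(\theta')\ge-(2^{-18}+O(\varepsilon_0))\,\pi_{K-3}(\theta). \tag{11}$$

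We claim that for every $i\in C$,
$$q(C-N[i],\mathbf P)\ge(1-O(\varepsilon_0))\,s_i\,\pi_{K-3}(\theta). \tag{12}$$
For $i\in\{0,1,K-1\}$, the left side is $\pi_{K-3}(\theta')$ and $s_i\le1$. For the other $i$, it is affine in $P_0$. It is positive at $P_0=\rho(\theta')$, and equals $\pi_{i-2}(\theta')\pi_{K-2-i}(\theta')$ at $P_0=0$. Since $P_0/\rho(\theta')=p_0c^2\le0.51$, it is at least $0.49$ times this product. Now (12) follows from (8), using $\sin((K-i)\theta)=\sin((i+2)\theta)$.

Combine Fact 2.2 with (10), (11) and (12). For small $\varepsilon_0$,
$$q(C,(1+\varepsilon)\mathbf p^-)\ge0.05\cdot2^{-18}\,\pi_{K-3}(\theta)>0 .$$
The vectors in $[0,\mathbf P]$ that satisfy this lower bound form a compact subset of $\mathcal I_a(C)$. This subset depends on neither $\mathcal A$ nor $\zeta$. Padded with zeros, it lies in the open set $\mathcal I_a(G)$. So for small enough $\zeta$, every $\mathcal A\sim(G,\mathbf p)$ has $(1+\varepsilon)\mathbf p^-\in\mathcal I_a(G)$. Theorem 1.4 gives $\mathbb E[T]=O(mK^3\log K)$. ∎

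### 5.3 Symmetric probabilities on a cycle

*Proof of Theorem 1.3(c).* Let $\theta_1=1.0001\frac\pi{2K}$ and $\theta_2=1.00015\frac\pi{2K}$. We may assume $p_i=\rho(\theta_1)$ for all $i$. Define $\varepsilon$ by $(1+\varepsilon)\rho(\theta_1)=\rho(\theta_2)$, so that $\varepsilon=\Theta(K^{-2})$.

We have $4\cos^2\theta_2\ge3.4$ and $\sin((K-1)\theta_2)\ge0.92$. By Fact 2.2 and (8),
$$d((1+\varepsilon)\mathbf p,G)\le\frac{2|\cos K\theta_2|\sin\theta_2}{4\cos^2\theta_2\,\sin((K-1)\theta_2)}<\frac{2.4\times10^{-4}}K .$$
On the other hand, $p_C\ge1/4$ and $\xi_C=\sec\theta_1-1\ge\pi^2/(8K^2)$. So the right side in part (a) exceeds $2.6\times10^{-4}/K$, and part (a) applies. ∎

## 6 Application to lattices

Theorem 4.1 forces a gain somewhere in every suitable patch of a lattice. The next lemma lets us move that gain to the center of the patch.

**Lemma 6.1.** *Let $\mathbf r\in\mathcal I_a(H)$ be positive, and put $t_i=r_i\,q(H-N[i],\mathbf r)/q(H,\mathbf r)$. Then $\sum_{i\sim j}t_i\le(1/r_j-1)t_j$ for every $j$.*

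*Proof.* Delete the vertices of $N[j]$ one at a time. By (3) and Fact 2.1, deleting $i$ increases the polynomial by at least $r_iq(H-N[i],\mathbf r)$. Dividing by $q(H,\mathbf r)$ gives $t_j/r_j\ge1+\sum_{i\in N[j]}t_i$. ∎

*Proof of Theorem 1.5.* The appendix gives, around every lattice vertex $v$, an admissible weighted patch $F_v$. Let $a_i$ be given by (6) with all probabilities equal to the value $p_0$ of Table 1. Let $\omega_k(v,i)$ count the walks of length $k$ from $v$ to $i$. With the constants of Table 2, the patch satisfies
$$\sum_ia_i-\sum_ey_e\ge x,\qquad \tau\le\frac{p_0y_e}{2a_i}\ \ (i\in e),\qquad 0.019\le a_i\le\sum_k\alpha_k\,\omega_k(v,i). \tag{13}$$

*Table 2. Patch constants. Unlisted $\alpha_k$ are zero.*

| Lattice | $x$ | $\tau$ | $\alpha_k$ | $b$ | $W$ |
|---|---|---|---|---|---|
| Square | 0.56 | 0.025 | $\alpha_2=1.48,\ \alpha_3=0.262$ | 7.42 | 189 |
| Hexagonal | 0.2 | 0.024 | $\alpha_4=0.29,\ \alpha_5=0.071$ | 5.51 | 628 |
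| Simple cubic | 2.8 | 0.0095 | $\alpha_2=1.05,\ \alpha_3=0.21$ | 12.53 | 579 |

Put $\gamma=p_0\tau^2x/(2.26W)$. In each row,
$$b\ge\frac1{0.999p_0}-1,\qquad W\ge\sum_k\alpha_kb^k,\qquad \gamma W\le1.9\times10^{-5},\qquad \Delta\le0.98\,p_0\gamma .$$

Let $G$ be a finite induced subgraph. We may assume that all probabilities equal $p=p_a+\Delta$. Let $J_i$ contain all neighbors of $i$ in $G$. This is allowed, since long induced paths give $p_a\le1/4$.

Take $t=\tau$. Define $g_i=\tau^2\beta_i/2.26$ for $i\in G$, and $g_i=10^{-3}$ for lattice vertices outside $G$. Then $0\le g_i\le10^{-3}$, and (7) gives $p_i^-\le pe^{-g_i}$ on $G$. Every patch satisfies
$$\sum_{i\in F_v}a_ig_i\ge\gamma W. \tag{14}$$
Indeed, if $F_v$ contains a vertex outside $G$, that single term suffices. Otherwise apply Theorem 4.1. Passing from $p_0$ to $p$ does not decrease the quantities (6) and does not increase their ratios to the probability. So we get $\sum_ia_i\beta_i\ge p_0x$, which is (14).

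Let $H$ be induced by the vertices within distance 5 of $G$. For $s\in[0,1]$, define on $H$
$$r_i(s)=p_a\exp\big(-\gamma/100+s(\gamma\mathbf 1_{i\in G}-g_i)\big)\ge0.999p_0 .$$
By the definition of $p_a$, we have $\mathbf r(0)\in\mathcal I_a(H)$. As long as $\mathbf r(s)\in\mathcal I_a(H)$, iterating Lemma 6.1 gives $\sum_{v\in G}t_v\omega_k(v,i)\le b^kt_i$ for $k\le5$. By (13) and (14),
$$\gamma W\sum_{v\in G}t_v\le\sum_k\alpha_k\sum_{v\in G}\sum_{i\in H}t_v\,\omega_k(v,i)\,g_i\le W\sum_{i\in H}t_ig_i .$$
Hence
$$\frac{d}{ds}\ln q(H,\mathbf r(s))=\sum_{i\in H}t_i(g_i-\gamma\mathbf 1_{i\in G})\ge0 .$$
By Fact 2.1, the polynomials of all induced subgraphs of $H$ therefore stay at least $q(H,\mathbf r(0))>0$. So the path cannot leave $\mathcal I_a(H)$.

Finally, $p\le p_ae^{0.98\gamma}$, so $e^{\gamma/100}p_i^-\le r_i(1)$ for $i\in G$. Theorem 1.4 applies with the constant $\varepsilon=\gamma/100$. ∎

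## 7 The Moser–Tardos algorithm falls short of the variable LLL

### 7.1 Every system has a solution

*Proof of Theorem 1.6(a).* Let $p=M/n\le1/2$, and consider any system on $G_{n,L}$ with all probabilities $p$. The graph is triangle-free, so each variable belongs to at most two events. After grouping variables, we may assume that there is one variable $Y_e$ per edge, and that each event depends on its incident edges.

Call the vertices of even layers *rows* and those of odd layers *columns*. Each edge meets exactly one row and one column. We build an assignment in two stages.

1. Independently, each row $i$ samples its edges conditionally on $\overline{A_i}$. Let $J$ be the set of columns whose events now hold.
2. Independently, each row $i$ resamples its edges to $J$, conditionally on $\overline{A_i}$ and on its other edges.

At the end no row event holds, and no column event outside $J$ holds. If a fixed set is used in place of $J$, the second stage preserves the law of the first. There are finitely many such sets, so the final law is absolutely continuous with respect to the product measure. It therefore suffices to show that the construction succeeds with positive probability.

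For odd $\ell$, let $\mathcal F_\ell$ be the event that some column event of layer $\ell$ holds at the end. It is determined by the independent randomness of the rows in layers $\ell\pm1$ and $\ell\pm3$. So it shares randomness with at most six other such events. By the symmetric LLL, it suffices to prove $\Pr(\mathcal F_\ell)\le1/25$, since $7e/25<1$.

Let $R$ be the set of rows in layers $\ell\pm1$, and $R^+$ the set of rows in layers $\ell\pm1,\ell\pm3$. Fix a set $I$ of columns in layers $\ell,\ell\pm2$. Consider the experiment in which the rows of $R$ perform the second stage with $I$ in place of $J$. Let $f(I)$ be the probability that both of the following occur:

- all events of $I$ hold after the first stage;
- some event of $I$ in layer $\ell$ holds after the second stage.

Then $\Pr(\mathcal F_\ell)\le\sum_If(I)$.

For a row $i$, let $U_i$ be the variables on its edges to $I$, and let $Z_i$ be its other variables. Below, $\mathbb E$ refers to the original product measure. Put $g_i=\mathbb E[\mathbf 1_{A_i}\mid Z_i]$, so that $\mathbb Eg_i=p$. The first-stage law of the rows in $R^+$ has density at most
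$$(1-p)^{-4n}\prod_{i\in R^+}\mathbf 1_{\overline{A_i}}\le e^{8M}\prod_{i\in R^+}\mathbf 1_{\overline{A_i}} .$$
The new value $U_i'$ has conditional density at most $1/(1-g_i)$. Let $\eta=e^{-11M}/(400M)$, and call $i\in R$ *tight* if $g_i>1-\eta$. We split $f(I)$ into two parts.

*No row is tight.* For a non-tight row, $1/(1-g_i)\le1+g_i/\eta$. Integrate out the independent $Z_i$. On the event that no row is tight, the joint density of $(U_i)_{i\in R^+}$ and $(U'_i)_{i\in R}$ is at most
$$e^{8M}(1+p/\eta)^{2n}\le e^{8M+2M/\eta}.$$
The reference measure here makes $U$ and $U'$ independent, and distinct columns use disjoint variables. So this case contributes at most
$$e^{8M+2M/\eta}\,|I|\,p^{|I|+1}.$$

*Some row is tight.* Put $u_i=\mathbb E[\mathbf 1_{\overline{A_i}}\mathbf 1_{g_i>1-\eta}\mid U_i]$. By Markov's inequality,
$$0\le u_i\le2p,\qquad \mathbb Eu_i=\mathbb E[(1-g_i)\mathbf 1_{g_i>1-\eta}]\le2p\eta .$$
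Thus $S=\sum_{i\in R}u_i/(2p)$ is a sum of independent $[0,1]$-valued variables with $\mathbb ES\le2n\eta$. Hence $\mathbb Ee^S\le e^{4n\eta}$.

The event $B=\bigcap_{j\in I}A_j$ is determined by the $U_i$ and has product measure $p^{|I|}$. By Jensen's inequality,
$$\mathbb E[S\mid B]\le\ln\mathbb E[e^S\mid B]\le4n\eta+|I|\ln(1/p).$$
A union bound over the rows shows that this case contributes at most
$$e^{8M}\cdot2p\,\mathbb E[\mathbf 1_BS]\le e^{8M}p^{|I|}\big(8M\eta+2p|I|\ln(1/p)\big).$$

At most $3n$ columns are available for $I$. So $\sum_Ip^{|I|}\le e^{3M}$ and $\sum_I|I|p^{|I|}\le3Me^{3M}$. Altogether,
$$\Pr(\mathcal F_\ell)\le e^{11M}\Big(8M\eta+3Mp\big(e^{2M/\eta}+2\ln(1/p)\big)\Big).$$
The first term equals $1/50$. The second tends to zero as $n\to\infty$, uniformly in $L$. ∎

### 7.2 A system on which resampling is slow

*Proof of Theorem 1.6(b).* Put a uniform element of $\mathbb Z_n$ on every edge and every vertex. Let $\Sigma_v$ be the sum of the variables on $v$ and its incident edges, and let $A_v=\{\Sigma_v\in\{0,1\}\}$. The sums are initially independent and uniform. Resampling $A_v$ replaces the sums on $N[v]$ by fresh independent uniform values and leaves the others unchanged. A layer of uniform sums has no true event with probability $a=(1-2/n)^n<1/7$.

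Condition on the sequence of selected events. Just after a step in layer $\ell$, the following invariant holds:

- no event in the layers up to $\ell-2$ is true;
- the sums in layers $\ell-1,\ell+1,\ell+2,\dots,L$ are independent, uniform, and independent of the remaining sums.

To see that it persists, note that the next selection lies in a layer $\ell'\ge\ell-1$ and reveals only sums in layers up to $\ell'$. The layers from $\ell'+2$ on remain unexamined, and the step refreshes layers $\ell'\pm1$. The same reasoning establishes the invariant at the first step.

Set $\ell'=L+1$ if the algorithm stops. If $\ell\ge2$, then $\Pr(\ell'\ge\ell)\le a$, and $\Pr(\ell'\ge\ell+k)\le a^k$ for $k\ge1$. Hence
$$\mathbb E\,2^{\ell'-\ell}\le\frac12+\frac a2+\frac a{1-2a}<1 .$$
If $\ell=1$, then $\Pr(\ell'\ge1+k)\le a^{k-1}$, so $\mathbb E2^{\ell'}\le2+2/(1-2a)<5$.

Thus each step increases $2^\ell$ by at most 3 in expectation. Its initial expectation is at most $2+2a/(1-2a)<3$, and it equals $2^{L+1}$ at termination. If $\mathbb E[T]$ is finite, summing the increments gives $2^{L+1}\le3+3\mathbb E[T]$. For $L\ge3$ this implies $\mathbb E[T]\ge2^{L-1}$. ∎

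## Appendix A. The patches used in Section 6

We verify (13). The three lattices are vertex-transitive and triangle-free. So it suffices to describe one patch in each, and admissibility is automatic.

**Square lattice.** Take $\{-2,\dots,2\}^2$ without its four corners, with $y\equiv1$. It has 32 edges. Up to symmetry, its vertices are as follows, with $a_i$ accurate to within $10^{-4}$.

| Vertex | Number | Degree | $a_i$ | Walks from the center |
|---|---|---|---|---|
| $(0,0)$ | 1 | 4 | 2.3493 | $\omega_2=4$ |
| $(1,0)$ | 4 | 4 | 2.3493 | $\omega_3=9$ |
| $(1,1)$ | 4 | 4 | 2.3493 | $\omega_2=2$ |
| $(2,0)$ | 4 | 3 | 1.4756 | $\omega_2=1$ |
| $(2,1)$ | 8 | 2 | 0.6899 | $\omega_3=3$ |

Thus $\sum_ia_i>32.56$ and $p_0/(2a_i)>0.025$.

**Simple cubic lattice.** Take $\{-1,0,1\}^3$ with $y\equiv1$. It has 54 edges.

| Vertex | Number | Degree | $a_i$ | Walks from the center |
|---|---|---|---|---|
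| $(0,0,0)$ | 1 | 6 | 3.8877 | $\omega_2=6$ |
| $(1,0,0)$ | 6 | 5 | 2.9704 | $\omega_3=15$ |
| $(1,1,0)$ | 12 | 4 | 2.0863 | $\omega_2=2$ |
| $(1,1,1)$ | 8 | 3 | 1.2595 | $\omega_3=6$ |

Thus $\sum_ia_i>56.8$ and $p_0/(2a_i)>0.0095$.

**Hexagonal lattice.** Take the ball of radius 5. For $k=1,\dots,5$ there are $3,6,12,15,21$ edges between distances $k-1$ and $k$. Give them the weights $1,\ 0.9^3,\ 0.8^3,\ 0.7^3,\ 0.5^3$ respectively, so that $\sum_ey_e=21.288$. A *parent* of a vertex is a neighbor closer to the center.

| Distance | Parents | Number | $a_i$ | Walks from the center |
|---|---|---|---|---|
| 0 | 0 | 1 | 1.6080 | $\omega_4\ge15$ |
| 1 | 1 | 3 | 1.3025 | $\omega_5\ge29$ |
| 2 | 1 | 6 | 0.9262 | $\omega_4\ge7$ |
| 3 | 1 | 6 | 0.6303 | $\omega_5\ge9$ |
| 3 | 2 | 3 | 0.7204 | $\omega_5\ge14$ |
| 4 | 1 | 9 | 0.2814 | $\omega_4\ge1$ |
| 4 | 2 | 3 | 0.3940 | $\omega_4\ge2$ |
| 5 | 1 | 9 | 0.0192 | $\omega_5\ge1$ |
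| 5 | 2 | 6 | 0.0981 | $\omega_5\ge2$ |

Thus $\sum_ia_i>21.49$. The ratio $p_0y_e/(2a_i)$ is smallest on the outer edge of a vertex at distance 4 with two parents, where it exceeds $0.024$.

In all three cases, the last condition of (13) follows row by row from the coefficients $\alpha_k$ of Table 2.
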